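\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypotheses}[equation]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Lf}{\overrightarrow{\mathcal{L}}}
\newcommand{\Lb}{\overleftarrow{\mathcal{L}}}
\renewcommand{\aa}{\mathsf{a}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MP}{MP}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Boulette}[1]{\par\medskip\noindent$\bullet$\ Proof of #1.}

\title[A short proof of the time reversal formula]{A short proof of the time reversal formula for diffusion processes with finite entropy}
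\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Time reversal, diffusion process, relative entropy, carré du champ, Fisher information}
\subjclass[2020]{60J60, 60J25}

\begin{document}

\begin{abstract}
Cattiaux, Conforti, Gentil and Léonard computed the drift of the time reversal of any Markov measure with finite entropy relative to a reversible diffusion. We give a short proof of their theorem from textbook stochastic calculus. The integration by parts formula for the carré du champ comes from Nelson's telescoping sum, and the estimates come from one application of Itô's formula to the density process.

When the reference measure has infinite mass, the accompanying finiteness of the Fisher information requires that the entropies of the two endpoint marginals differ from $-\infty$, as an example shows. The time reversal formula and the uniqueness of the reversed process hold without this condition.
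\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under suitable assumptions, a diffusion process run backward in time is another diffusion process, whose drift is given by the time reversal formula. Cattiaux, Conforti, Gentil and Léonard \cite{CCGL} proved this formula for every Markov measure with finite entropy relative to a reversible diffusion. Such a measure may have a very singular drift, as happens in entropic optimal transport. The purpose of this article is to give a short, self-contained proof of their theorem.

\subsection*{Outline of the article}
The main result, Theorem \ref{thm-main}, is stated below. Section \ref{sec-ibp} proves the integration by parts formula, and Section \ref{sec-ent} describes the drift of a measure with finite entropy. They are combined in Section \ref{sec-tr}, which completes the proof. Section \ref{sec-ext} treats non-reversible reference measures. The appendix contains counterexamples and is not used in the proofs.

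\subsection*{Time reversal formula for a diffusion process}
Let $X$ be the canonical process on $\Omega=C([0,T],\Rn)$. For a measure $Q$ on $\Omega$, let $Q_t$ be the law of $X_t$ and $Q^*$ the law of $X^*:=(X_{T-t})_{0\le t\le T}$. We write $Q\in\MP(Q_0,b,\aa)$ when, for all $u\in C^2_c(\Rn)$,
\[
u(X_t)-u(X_0)-\int_0^t\big(b_s\cdot\nabla u+\Delta_{\aa}u/2\big)(X_s)\,ds
\]
is a local $Q$-martingale, where $\Delta_\aa:=\sum_{i,j}\aa_{ij}\partial^2_{ij}$. Equivalently, $X_t-X_0-\int_0^tb_s(X_s)\,ds$ is a local martingale with bracket $\int_0^t\aa(X_s)\,ds$.

The reference measure is built from a matrix field $\aa$ and a potential $U$. Put
\[
\mm(dx):=e^{-U(x)}\,dx,\qquad b^R:=(\nabla\cdot\aa-\aa\nabla U)/2.
\]

\begin{hypotheses}\label{hyp}
The function $U$ and the field $\aa$ are $C^1$, each $\aa(x)$ is symmetric and positive definite, and $x\cdot b^R(x)+\tr\aa(x)\le C(1+|x|^2)$ for some constant $C$.
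\end{hypotheses}

As in \cite{CCGL}, we start from the standard fact that $\MP(\mm,b^R,\aa)$ then has exactly one solution $R$, and that $R$ is reversible: $R^*=R$ and $R_t=\mm$ for all $t$. The mass of $R$ may be infinite.

\subsection*{Main result of the article}

\begin{theorem}[Time reversal formula]\label{thm-main}
Assume Hypotheses \ref{hyp}, and let $P$ be a Markov probability measure on $\Omega$ with $H(P|R)<\infty$. Then the densities $\mu_t:=dP_t/dx$ and $\rho_t:=dP_t/d\mm$ exist for all $t$, and there are Borel vector fields $b$ and $b^*$ such that
\[
P\in\MP(P_0,b,\aa),\qquad P^*\in\MP(P_T,b^*,\aa).
\]
Moreover, the following assertions hold.
\begin{enumerate}[(a)]
\item For almost every $t$, $\rho_t\in W^{1,1}_{\mathrm{loc}}(\Rn)$ and the two equivalent identities
\begin{align}
b^*_{T-t}&=-b_t+\nabla\cdot(\mu_t\aa)/\mu_t,\label{eq-tr}\\
(b_t+b^*_{T-t})/2-b^R&=\aa\nabla\log\sqrt{\rho_t}\label{eq-os}
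\end{align}
are satisfied $P_t$-a.e., with derivatives in the sense of distributions.
\item For any version of $b^*$, $P^*$ is the only solution $Q$ of $\MP(P_T,b^*,\aa)$ such that $Q\ll R$. In particular, it is the only one with $H(Q|R)<\infty$.
\item We have
\begin{equation}\label{eq-fisher}
\int_0^T\!\!\int|\nabla\log\rho_t|_\aa^2\,dP_t\,dt\le 8H(P|R)-4H(P_0|R_0)-4H(P_T|R_T).
\end{equation}
Hence the left-hand side is finite as soon as
\begin{equation}\label{eq-end}
H(P_0|R_0)>-\infty\quad\text{and}\quad H(P_T|R_T)>-\infty.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.12 and 4.9]{CCGL}, with a larger uniqueness class, an explicit bound and one correction. In \cite{CCGL}, the left-hand side of \eqref{eq-fisher} is said to be finite with no mention of \eqref{eq-end}, although the finiteness of these two entropies is used in the proof (Proposition 4.6 there). Condition \eqref{eq-end} is automatic if $\mm$ is bounded. It also holds if $P_0$ and $P_T$ integrate some $W\ge0$ with $\int e^{-W}d\mm<\infty$, which is the setting of \cite[Appendix B]{CCGL}. Without \eqref{eq-end} the finiteness can fail, see Appendix \ref{sec-ex}.

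\subsection*{What is simplified}
The core of \cite{CCGL} is an integration by parts formula, obtained there by letting $h\to0$ in a product of increments over intervals of length $h$. This calls for convergence theorems for stochastic derivatives, a second order estimate based on the Burkholder--Davis--Gundy inequality \cite[Lemma 3.9]{CCGL}, and a localization to pass from $L^2$ to $L^1$. The drifts and their uniqueness are then taken from the finite entropy Girsanov theory of \cite{Leo12}.

None of this is needed here. We split the increment of a product into a forward term and a backward term. There is no second order term to estimate, and dominated convergence gives the formula directly in $L^1$. Besides Itô's calculus, we use only the martingale representation theorem and the classical Girsanov theorem, both recalled in Section \ref{sec-ent}.

\subsection*{Literature about time reversal}
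For locally Lipschitz coefficients, \eqref{eq-tr} is due to Haussmann and Pardoux \cite{HP86} and to Millet, Nualart and Sanz \cite{MNS89}. The finite entropy case with $\aa=\mathrm{Id}$ is Föllmer's \cite{Foe85,Foe86}, whose proof goes through stochastic derivatives in $L^2$. The later accounts \cite{Cat24,BDU26} refer to these works and to \cite{CCGL} for the proofs.

The ingredients of our argument are classical, and its merit lies in how little it needs. The idea of obtaining the backward drift from $H(P^*|R^*)=H(P|R)$ is Föllmer's. The telescoping sum is the one behind Nelson's product rule \cite[Theorem 11.12]{Nel67}, which is stated for processes whose derivatives are continuous in $L^2$; see \cite{ZM84} for a semimartingale treatment of Nelson's calculus. What we observe is that, for bounded test functions, this sum needs only integrable generators and already contains the formula of \cite{CCGL}. Applying Itô's formula to a convex function of a density process is a standard device, used for instance in \cite{FJ16}. The energy inequality that it gives us is known \cite{Foe86,Leo12}, and is proved again for completeness.

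\subsection*{Notation}
We put $|\xi|_\aa^2:=\xi\cdot\aa\xi$ and $\nabla\log\rho:=\nabla\rho/\rho$, and $E_Q$ is the integral with respect to $Q$. The relative entropy is $H(p|r):=\int\log(dp/dr)\,dp$. As in \cite{CCGL}, the assumption $H(P|R)<\infty$ means that $P\ll R$ and $\log(dP/dR)\in L^1(P)$. By Jensen's inequality, $H(P_t|R_t)$ is then well defined in $[-\infty,\infty)$.

\section{Integration by parts formula}\label{sec-ibp}

In this section $P$ is any probability measure on the càdlàg paths with values in a Polish space. It need not be Markov.

\subsection*{Generators and carré du champ}
Let $f$ be a bounded continuous function. A process $\Lf f$, respectively $\Lb f$, in $L^1(dt\,dP)$ is called an \emph{integrable forward}, respectively \emph{backward}, \emph{generator} of $f$ if for all $s\le t$,
\begin{align}
E_P\Big[f(X_t)-f(X_s)-\int_s^t\Lf_rf\,dr\ \Big|\ X_{[0,s]}\Big]&=0,\label{eq-fw}\\
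\text{respectively}\quad
E_P\Big[f(X_s)-f(X_t)-\int_s^t\Lb_rf\,dr\ \Big|\ X_{[t,T]}\Big]&=0.\label{eq-bw}
\end{align}
The generators of the martingale problems of $P$ and $P^*$ have these properties whenever they are integrable, because a local martingale dominated by an integrable variable is a martingale. The carré du champ is
\[
\Gamma_t(u,w):=\Lf_t(uw)-u(X_t)\Lf_tw-w(X_t)\Lf_tu.
\]

\begin{theorem}[Integration by parts]\label{thm-ibp}
Let $u,w$ be bounded and continuous. Suppose that $u$, $w$ and $uw$ have integrable forward generators, and that $u$ has an integrable backward generator. Then, for almost every $t$,
\begin{equation}\label{eq-ibp}
E_P\big[(\Lf_tu+\Lb_tu)\,w(X_t)+\Gamma_t(u,w)\big]=0.
\end{equation}
\end{theorem}

\begin{proof}
Write $u_t:=u(X_t)$ and $w_t:=w(X_t)$. For $s\le t$,
\[
u_tw_t-u_sw_s=u_s(w_t-w_s)-w_t(u_s-u_t).
\]
Take expectations, using \eqref{eq-fw} for $uw$ and $w$, and \eqref{eq-bw} for $u$:
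\[
E_P\int_s^t\Lf_r(uw)\,dr=E_P\int_s^t\big(u_s\Lf_rw-w_t\Lb_ru\big)\,dr.
\]
Add these identities over the intervals $[s,t]$ of a subdivision of $[0,\tau]$, and let the mesh tend to zero. The factors $u_s$ and $w_t$ are bounded, and they tend to $u_r$ and $w_r$ at each time $r$ where the path is continuous, hence for almost every $r$. By dominated convergence,
\[
\int_0^\tau E_P\big[\Lf_r(uw)-u_r\Lf_rw+w_r\Lb_ru\big]\,dr=0,\qquad 0\le\tau\le T.
\]
The integrand is the left-hand side of \eqref{eq-ibp} at time $r$.
\end{proof}

\begin{remark}\label{rem-unb}
For a Markov probability measure, this is \cite[Theorem 3.17(a)]{CCGL}. The same proof applies to an unbounded measure with $\sigma$-finite marginals, provided that $u(X_t)$ and $w(X_t)$ are integrable for all $t$.
\end{remark}

\section{Finite entropy in a diffusion setting}\label{sec-ent}

Reversibility plays no part in this section. We only assume that $R$ has $\sigma$-finite marginals, that $R\in\MP(R_0,b^R,\aa)$ for locally bounded fields $b^R$ and $\aa$, and that
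\begin{equation}\label{eq-U}
R'\in\MP(R_0,b^R,\aa)\ \text{ and }\ R'\ll R\quad\Longrightarrow\quad R'=R.
\end{equation}
The fields may depend on time and $\aa$ may be degenerate. In expressions involving processes, they are evaluated at $(t,X_t)$.

\subsection*{Density process}
Choose a bounded function $\theta>0$ such that $\theta(X_0)R$ is a probability measure, and let $(\FF_t)$ be the usual augmentation of the canonical filtration. The measure $\theta(X_0)R$ also satisfies \eqref{eq-U}, with its own initial law. It has the same null sets as $R$ and the same conditional expectations given $\FF_t$. Stochastic calculus under $R$ is understood under this probability measure. Put $M_t:=X_t-X_0-\int_0^tb^R\,ds$.

The \emph{martingale representation theorem} \cite[Theorem III.4.29]{JS03} states that, under \eqref{eq-U}, $\FF_0=\sigma(X_0)$ up to null sets and every local martingale is the sum of its initial value and a stochastic integral with respect to $M$. So the density process $Z_t:=E_R[dP/dR\mid\FF_t]$ of a probability measure $P\ll R$ has the form
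\[
Z_t=\frac{dP_0}{dR_0}(X_0)+\int_0^t\zeta_s\cdot dM_s,
\]
with $\zeta$ predictable and $\int_0^T|\zeta_t|_\aa^2\,dt<\infty$, $R$-a.e. A nonnegative martingale stays at zero once it gets there, so we may take $\zeta=0$ on $\{Z=0\}$.

\emph{Girsanov's theorem} \cite[Chapter VIII, \S1]{RY99} states that $Z$ is $P$-a.s.\ positive, and that $M-\int Z^{-1}d\langle M,Z\rangle$ is a local $P$-martingale with the same bracket as $M$. In other words, the drift of $X$ under $P$ is
\begin{equation}\label{eq-drift}
b^R+\aa\beta,\qquad\text{where }\beta:=\zeta/Z.
\end{equation}

\subsection*{Properties of the drift}

\begin{proposition}\label{prop-ent}
Let $P$ be a Markov probability measure with $H(P|R)<\infty$. Suppose that $H(P_0|R_0)>-\infty$, or that $\int_0^TR_t(K)\,dt<\infty$ for all compact sets $K$.
\begin{enumerate}[(a)]
\item We have
\begin{equation}\label{eq-energy}
\frac12E_P\int_0^T|\beta_t|_\aa^2\,dt\le H(P|R)-H(P_0|R_0),
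\end{equation}
and $E_P\int_0^T\1_K(X_t)|\beta_t|_\aa\,dt<\infty$ for all compact sets $K$.
\item The drift \eqref{eq-drift} equals $b_t(X_t)$, $dt\,dP$-a.e., for some Borel field $b$. Thus $P\in\MP(P_0,b,\aa)$, and each $u\in C^2_c(\Rn)$ has the integrable forward generator $\Lf_tu=(b_t\cdot\nabla u+\Delta_\aa u/2)(X_t)$.
\item For any version of $b$, $P$ is the only solution $Q\ll R$ of $\MP(P_0,b,\aa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$\ Proof of (a). For $0<\eps\le1$ and $z\ge0$, put
\[
\Phi_\eps(z):=(z+\eps)\log(z+\eps)-\eps\log\eps.
\]
Then $\Phi_\eps''(z)=1/(z+\eps)$, and $\Phi_\eps(z)$ decreases to $z\log z$ as $\eps\downarrow0$. Since $z\log\eps\le\Phi_\eps(z)\le2z(1+\log_+z)$, the variable $\Phi_\eps(Z_T)$ is $R$-integrable. By Jensen's inequality, so is $\Phi_\eps(Z_\tau)$ for any stopping time $\tau\le T$, and $E_R\Phi_\eps(Z_\tau)\le E_R\Phi_\eps(Z_T)$. By Itô's formula,
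\[
\Phi_\eps(Z_t)-\Phi_\eps(Z_0)-\frac12\int_0^t\frac{|\zeta_s|_\aa^2}{Z_s+\eps}\,ds
\]
is a local martingale. Stop it along a reducing sequence, condition on $X_0$ and integrate against $R_0$. Monotone convergence gives
\begin{equation}\label{eq-eps}
\frac12E_R\int_0^T\frac{|\zeta_t|_\aa^2}{Z_t+\eps}\,dt\le E_R\Phi_\eps(Z_T)-E_R\Phi_\eps(Z_0)<\infty.
\end{equation}
As $\eps\downarrow0$, the three terms of \eqref{eq-eps} converge monotonically to those of \eqref{eq-energy}.

If $H(P_0|R_0)>-\infty$, the second claim follows from the first. Otherwise, we use $2|\zeta|_\aa\le|\zeta|_\aa^2/(Z+1)+(Z+1)$ and \eqref{eq-eps} with $\eps=1$:
\begin{align*}
2E_P\int_0^T\1_K(X_t)|\beta_t|_\aa\,dt&=2E_R\int_0^T\1_K(X_t)|\zeta_t|_\aa\,dt\\
&\le E_R\int_0^T\frac{|\zeta_t|_\aa^2}{Z_t+1}\,dt+\int_0^T(P_t+R_t)(K)\,dt<\infty.
\end{align*}

\Boulette{(b)} Let $u\in C_c^2(\Rn)$. By Itô's formula and (a), it has the integrable forward generator $\Lf_tu=(b^R+\aa\beta_t)\cdot\nabla u(X_t)+\Delta_\aa u(X_t)/2$. By Lebesgue's differentiation theorem, $h^{-1}\int_t^{t+h}\Lf_ru\,dr$ tends to $\Lf_tu$ in $L^1(P)$ as $h\downarrow0$, for almost every $t$. Conditioning on $X_{[0,t]}$ and using the Markov property, we get
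\[
\Lf_tu=\lim_{h\downarrow0}h^{-1}E_P[u(X_{t+h})-u(X_t)\mid X_t]\quad\text{in }L^1(P).
\]
Let $u$ run through a sequence of truncations of the coordinate functions. We find that, for almost every $t$, the drift \eqref{eq-drift} is $P$-a.s.\ a function of $X_t$. It therefore equals its conditional expectation $b_t(X_t)$ given $(t,X_t)$ under $dt\,dP$, which is well defined by (a).

\Boulette{(c)} Let $Q\ll R$ be a solution, with density process $Z'=Z_0+\int\zeta'\cdot dM$. The drift of a continuous semimartingale is unique, so \eqref{eq-drift} gives
\[
\aa\zeta=Z\,(b-b^R),\qquad\aa\zeta'=Z'\,(b-b^R),\qquad dt\,dR\text{-a.e.}
\]
Indeed, the first identity holds $dt\,dP$-a.e., hence $dt\,dR$-a.e.\ on $\{Z>0\}$, and both sides vanish on $\{Z=0\}$. The second one is obtained in the same way from $Q$. Thus $\aa(Z\zeta'-Z'\zeta)=0$. The local martingale $N:=\int(Z\,dZ'-Z'\,dZ)$ has zero bracket, so $N=0$. As long as $Z>0$, Itô's formula reads
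\[
d(Z'/Z)=Z^{-2}\,dN-Z^{-3}\,d\langle N,Z\rangle=0.
\]
Hence $Z'_T=Z_T$ on $\{Z_T>0\}$, and $Q\ge P$. Both have mass one, so $Q=P$.
\end{proof}

\section{Time reversal of a diffusion process in $\Rn$}\label{sec-tr}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The densities exist because $P_t\ll R_t=\mm$. The measure $P^*$ is Markov, and $R^*=R$ gives $dP^*/dR=(dP/dR)\circ X^*$, so that $H(P^*|R)=H(P|R)$. As $\mm$ is finite on compact sets, Proposition \ref{prop-ent} applies to both $P$ and $P^*$. It provides the fields $b$ and $b^*$, and it proves (b).

\Boulette{(a)} Property \eqref{eq-fw} for $P^*$ is property \eqref{eq-bw} for $P$. So, for $u,w\in C_c^2(\Rn)$, the assumptions of Theorem \ref{thm-ibp} hold, with
\[
\Lf_tu+\Lb_tu=(c_t\cdot\nabla u+\Delta_\aa u)(X_t),\qquad\Gamma_t(u,w)=(\nabla u\cdot\aa\nabla w)(X_t),
\]
where $c_t:=b_t+b^*_{T-t}$. Choose $u(x)=x_i$ near the support of $w$, for $i=1,\dots,n$. Then \eqref{eq-ibp} becomes
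\begin{equation}\label{eq-weak}
\int(w\,c_t+\aa\nabla w)\,dP_t=0\qquad\text{for almost every }t.
\end{equation}
By Proposition \ref{prop-ent}(a), $c_t$ is locally $P_t$-integrable for almost every $t$. Using a countable dense family of test functions, we conclude that, for almost every $t$, \eqref{eq-weak} holds for all $w\in C^1_c(\Rn)$. This says that $\nabla\cdot(\mu_t\aa)=\mu_tc_t$, which gives \eqref{eq-tr}.

Fix such a $t$ and let $\psi\in C_c^1(\Rn,\Rn)$. The field $\varphi:=e^U\aa^{-1}\psi$ is also in $C_c^1$. Since $\nabla\cdot(e^{-U}\aa)=2e^{-U}b^R$, we have
\[
\nabla\cdot\psi=e^{-U}\Big(\sum_i(\aa\nabla\varphi_i)_i+2b^R\cdot\varphi\Big).
\]
Apply the $i$-th component of \eqref{eq-weak} to $w=\varphi_i$ and sum over $i$. We obtain
\[
\int\rho_t\,\nabla\cdot\psi\,dx=-\int(c_t-2b^R)\cdot\varphi\,dP_t=-\int\rho_t\,\aa^{-1}(c_t-2b^R)\cdot\psi\,dx.
\]
Hence $\rho_t\in W^{1,1}_{\mathrm{loc}}$ and $\aa\nabla\rho_t=\rho_t(c_t-2b^R)$, which gives \eqref{eq-os}. The two identities are equivalent by Leibniz's rule $\nabla\cdot(\mu_t\aa)=e^{-U}\aa\nabla\rho_t+2\mu_tb^R$.

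\Boulette{(c)} By \eqref{eq-os}, $\nabla\log\rho_t=\aa^{-1}(b_t-b^R)+\aa^{-1}(b^*_{T-t}-b^R)$. Use $|\xi+\eta|_\aa^2\le2|\xi|_\aa^2+2|\eta|_\aa^2$, then \eqref{eq-energy} for $P$ and for $P^*$.
\end{proof}

\section{An extension to non-reversible reference measures}\label{sec-ext}

The same argument covers the setting of \cite[Theorem 1.16]{CCGL}. Suppose that $R$ and $R^*$ both satisfy the assumptions of Section \ref{sec-ent}, with fields $(b^R,\aa)$ and $(b^{R^*},\aa^*)$. Put $c^R_t:=b^R_t+b^{R^*}_{T-t}$.

\begin{theorem}\label{thm-ext}\
\begin{enumerate}[(a)]
\item We have $\aa^*_{T-t}=\aa_t$, $dt\,dR_t$-a.e.
\item Let $P$ be a Markov probability measure with $H(P|R)<\infty$. Assume \eqref{eq-end}, or that $\int_0^TR_t(K)\,dt<\infty$ for all compact sets $K$. Then there are fields $b$ and $b^*$ such that $P$ is the only solution $Q\ll R$ of $\MP(P_0,b,\aa)$, and $P^*$ is the only solution $Q\ll R^*$ of $\MP(P_T,b^*,\aa^*)$. For almost every $t$,
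\begin{equation}\label{eq-ext}
\nabla\cdot(\aa_tP_t)=(b_t+b^*_{T-t})P_t
\end{equation}
in the sense of distributions. Moreover $b_t+b^*_{T-t}-c_t^R=\aa_t\gamma_t$, $dt\,dP_t$-a.e., for a field $\gamma$ that satisfies \eqref{eq-fisher} in place of $\nabla\log\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\bullet$\ Proof of (a). Along subdivisions of $[s,t]$, the sums $\sum_k(X_{t_{k+1}}-X_{t_k})^{\otimes2}$ converge in probability to $\int_s^t\aa_r(X_r)\,dr$, under any probability measure equivalent to $R$. They are unchanged when the path is read backward, so they also converge to $\int_s^t\aa^*_{T-r}(X_r)\,dr$.

\Boulette{(b)} Apply Proposition \ref{prop-ent} to $(P,R)$ and to $(P^*,R^*)$. The proof of \eqref{eq-weak} is unchanged and gives \eqref{eq-ext}. Take $\gamma_t:=\aa_t^{-1}(b_t-b_t^R)+\aa_t^{-1}(b^*_{T-t}-b^{R^*}_{T-t})$, where $\aa_t^{-1}$ is the pseudo-inverse, and use \eqref{eq-energy} twice.
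\end{proof}

\begin{remark}
Here $\aa$ may be rough or degenerate, so the gradient of $\rho_t:=dP_t/dR_t$ has to be understood in a weak sense. Identity \eqref{eq-ext} reads
\[
\rho_t\,\aa_t\gamma_t\,R_t=\nabla\cdot(\rho_t\aa_tR_t)-\rho_t\,c_t^RR_t.
\]
If $\sup_tR_t(K)<\infty$ for all compact sets $K$, then \eqref{eq-weak} also applies to $R$ by Remark \ref{rem-unb}, and $c^R_tR_t=\nabla\cdot(\aa_tR_t)$. The right-hand side is then Leibniz's expression for $(\aa_t\nabla\rho_t)R_t$, which serves as its definition in the proof of \cite[Theorem 4.9]{CCGL}. In this sense, $\gamma_t=\nabla\log\rho_t$.
\end{remark}

\appendix

\section{Counterexamples}\label{sec-ex}

\subsection*{Condition \eqref{eq-end} cannot be dropped}
Take $n=1$, $\aa=1$ and $U=0$, so that $R$ is Brownian motion with Lebesgue marginals. Let $f:[0,1)\to\mathbb{N}$ be equal to $2^k$ on disjoint sets of measure $2^{-k}/(k(k+1))$, $k\ge1$, and to zero elsewhere. Then $\int f=1$ and $\int f\log f=\infty$. The set
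\[
B:=\{x+j;\ x\in[0,1),\ j\in\mathbb{Z},\ 0\le j<f(x)\}
\]
has Lebesgue measure one. So $P:=\1_B(X_0)R$ is a Markov probability measure with $H(P|R)=0$.

The periodized density $f_t:=\sum_{j\in\mathbb{Z}}\rho_t(\cdot+j)$ solves $\partial_tf_t=f_t''/2$ on the circle with initial value $f$, and it is smooth and positive for $t>0$. By the Cauchy--Schwarz inequality, $(f_t')^2/f_t\le\sum_j\big((\rho_t')^2/\rho_t\big)(\cdot+j)$. Hence, for $0<s<T$,
\[
\int_s^T\!\!\int_{\mathbb{R}}\frac{(\rho_t')^2}{\rho_t}\,dx\,dt\ge\int_s^T\!\!\int_0^1\frac{(f_t')^2}{f_t}\,dx\,dt=2\int_0^1(f_s\log f_s-f_T\log f_T)\,dx.
\]
As $s\downarrow0$, $f_s$ tends to $f$ in $L^1$, and the right-hand side tends to infinity by Fatou's lemma. The left-hand side of \eqref{eq-fisher} is therefore infinite.

\subsection*{Scope of the integration by parts formula}
Theorem 3.17 of \cite{CCGL} makes two further assertions which are not covered by Section \ref{sec-ibp}. Neither is needed for time reversal under finite entropy, and both require additional hypotheses.

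First, it allows unbounded measures without the integrability condition of Remark \ref{rem-unb}. Consider Brownian motion in $\mathbb{R}^3$ with Lebesgue marginals, $w=1$ and $u(x)=(1+|x|^2)^{-1/2}$. Both $|\nabla u|^2$ and $\Delta u=-3(1+|x|^2)^{-5/2}$ are integrable, but the left-hand side of \eqref{eq-ibp} is $\int\Delta u\,dx<0$.

Second, its part (b) derives the existence of an integrable backward generator of $u$ from the assumptions that the carré du champ is continuous and that $w\mapsto E_P\int\Gamma_t(u,w)\,dt$ is a finite measure. Consider the process on $[0,\infty)$ which moves at unit speed and jumps to $0$ at rate one, in its stationary law $\pi(dx)=e^{-x}dx$, with test functions in $C^1_b$. For $u(x)=e^{-x}$, the function $\Gamma(u,w)(x)=(u(x)-1)(w(x)-w(0))$ is continuous, and
\[
E_P\Gamma_t(u,w)=\int(u-1)w\,d\pi+w(0)/2
\]
is a finite measure. If $u$ had an integrable backward generator, we could integrate \eqref{eq-ibp} in time with $w(x)=e^{-kx}$. Letting $k\to\infty$ would give $T/2=0$.

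\begin{thebibliography}{MNS89}

\bibitem[BDU26]{BDU26} L.~Borasi, F.~C. De~Vecchi and S.~Ugolini. A criterion for proving entropy chaos on path space. arXiv:2604.14427, 2026.

\bibitem[Cat24]{Cat24} P.~Cattiaux. Entropy on the path space and application to singular diffusions and mean-field models. arXiv:2404.09552, 2024.

\bibitem[CCGL]{CCGL} P.~Cattiaux, G.~Conforti, I.~Gentil and C.~Léonard. Time reversal of diffusion processes under a finite entropy condition. \emph{Ann. Inst. Henri Poincaré Probab. Stat.} 59(4):1844--1881, 2023. Statements and numbering refer to arXiv:2104.07708, version of August 2022.

\bibitem[Föl85]{Foe85} H.~Föllmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, 156--163. Springer, 1985.

\bibitem[Föl86]{Foe86} H.~Föllmer. Time reversal on Wiener space. In \emph{Stochastic Processes, Mathematics and Physics}, Lecture Notes in Math. 1158, 119--129. Springer, 1986.

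\bibitem[FJ16]{FJ16} J.~Fontbona and B.~Jourdain. A trajectorial interpretation of the dissipations of entropy and Fisher information for stochastic differential equations. \emph{Ann. Probab.} 44(1):131--170, 2016.

\bibitem[HP86]{HP86} U.~G. Haussmann and E.~Pardoux. Time reversal of diffusions. \emph{Ann. Probab.} 14(4):1188--1205, 1986.

\bibitem[JS03]{JS03} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[Léo12]{Leo12} C.~Léonard. Girsanov theory under a finite entropy condition. In \emph{Séminaire de Probabilités XLIV}, Lecture Notes in Math. 2046, 429--465. Springer, 2012.

\bibitem[MNS89]{MNS89} A.~Millet, D.~Nualart and M.~Sanz. Integration by parts and time reversal for diffusion processes. \emph{Ann. Probab.} 17(1):208--238, 1989.

\bibitem[Nel67]{Nel67} E.~Nelson. \emph{Dynamical Theories of Brownian Motion}. Princeton University Press, 1967.

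\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[ZM84]{ZM84} W.~A. Zheng and P.-A. Meyer. Quelques résultats de ``mécanique stochastique''. In \emph{Séminaire de Probabilités XVIII}, Lecture Notes in Math. 1059, 223--244. Springer, 1984.

\end{thebibliography}

\end{document}
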